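\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Y}{Y_{2d}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[A martingale proof of a central limit theorem]{A Martingale Proof of the Central Limit Theorem for Counting Functions of Symplectic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

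\begin{abstract}
Holm proved a central limit theorem for the number of points of a random symplectic lattice in $\R^{2d}$ ($d\geqslant4$) that lie in a growing domain $\Omega_T$. We give a short proof which uses only second moments. After one uniform random number is adjoined to the lattice, the centered counting function becomes a martingale in the digits of that number, up to an error bounded in $L^2$. The proof works for every $d\geqslant2$ and shows that the limiting variance is positive.
\end{abstract}

\maketitle

\section{Introduction}

The statistical study of lattice points begins with Siegel's theorem \cite{Sie} that the expected number of non-zero points of a random unimodular lattice in a set is the volume of that set. Rogers \cite{Rog} computed higher moments, and Schmidt \cite{Sch} used them to show that the discrepancy between count and volume is almost surely not much larger than the square root of the volume. For domains tiled by the translates of one piece under a diagonal matrix, the discrepancy is an ergodic sum, so one expects Gaussian fluctuations. Theorems of this kind were proved by Dolgopyat, Fayad and Vinogradov \cite{DFV} and by Bj\"orklund and Gorodnik \cite{BG}.

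The symplectic lattices form a nullset $\Y=\SP(2d,\R)/\SP(2d,\Z)$ among the unimodular lattices in $\R^{2d}$, and they carry their own invariant probability measure $\mu$. Following work of Athreya and Konstantoulas \cite{AK}, Kelmer and Yu \cite{KY} found a second moment formula on $\Y$. Holm \cite{Holm} then obtained a central limit theorem for the domains
\[
\Omega_T=\left\{(\bx,\by)\in\R^d\times\R^d : 1\leqslant\|\bx\|\cdot\|\by\|\leqslant2,\ \ 1\leqslant\|\by\|<T\right\}.
\]
The purpose of this article is to give a simple proof of Holm's theorem, in the following stronger form.

\begin{theorem}\label{main}
Let $d\geqslant2$, and let $\Lambda\in\Y$ have distribution $\mu$. There is $\sigma>0$ such that
\[
\frac{\#(\Lambda\cap\Omega_T)-\vol(\Omega_T)}{\vol(\Omega_T)^{1/2}}\Longrightarrow \mathcal N(0,\sigma^2),\qquad T\longrightarrow\infty .
\]
\end{theorem}

\noindent\textsc{Remarks.}

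1) The result of \cite[Thm.~1.1]{Holm} is this statement with $d\geqslant4$ and $\sigma\geqslant0$. The cases $d=2,3$ and the positivity of $\sigma$ are conjectured there.

2) Holm and Kim \cite{HK} have since made the second moment formula explicit and shown that $\sigma^2=2+o(1)$ as $d\to\infty$. Our argument for positivity applies to each $d\geqslant2$, but it gives no numerical information.

\medskip

The proof in \cite{Holm} follows \cite{BG}. It estimates cumulants of all orders by means of exponential multiple mixing \cite{BEG} and a combinatorial decomposition. For this the counting function has to be smoothed and truncated, which in turn requires reduction theory and $L^p$ bounds for a height function. None of these steps occurs below. We keep the tiling of $\Omega_T$ and the first and second moment formulas, which \cite{Holm} also uses. Beyond them we need only Moore's ergodicity theorem and the classical central limit theorem for martingales.

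The argument involves the symplectic matrices
\[
a_t=\begin{pmatrix}e^tI_d&0\\0&e^{-t}I_d\end{pmatrix},\qquad b=a_{\log2},\qquad u_s=\begin{pmatrix}I_d&sI_d\\0&I_d\end{pmatrix},
\]
which satisfy
\begin{equation}\label{commute}
b^mu_s=u_{4^ms}\,b^m\qquad(m\in\Z,\ s\in\R).
\end{equation}
If $s$ is uniform in $[0,1)$ and independent of $\Lambda$, then $u_s\Lambda$ has the same distribution as $\Lambda$. By \eqref{commute}, applying $b$ to this lattice shifts the base $4$ digits of $s$. Revealing the digits one at a time produces a martingale and leads to the following criterion.

\begin{theorem}\label{criterion}
Let $\phi\in L^2(\Y)$ be real-valued, and put $A_L\phi=L^{-1}\int_0^L\phi\circ u_s\dd s$. Suppose that
\begin{equation}\label{hyp}
\sum_{m\geqslant0}\|A_{4^m}\phi\|_2<\infty,\qquad\quad \sum_{m<0}\ \sup_{0\leqslant s\leqslant4^{m}}\|\phi\circ u_s-\phi\|_2<\infty .
\end{equation}
Then there is $\sigma_\phi\geqslant0$ such that, as $N\to\infty$,
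\[
\frac1{\sqrt N}\sum_{m=0}^{N-1}\phi\circ b^m\Longrightarrow\mathcal N(0,\sigma_\phi^2).
\]
If $\sigma_\phi=0$, the sums $\sum_{m=0}^{N-1}\phi\circ b^m$ are bounded in $L^2$.
\end{theorem}

Approximation by martingales is Gordin's method \cite{Gor}. Le Borgne \cite{LB} applied it to diagonal flows on the space of unimodular lattices, and \cite{DFV} treats Siegel transforms on that space using filtrations, truncation and moments of order greater than $2$. These are the closest precedents for our approach. The description of a diagonal orbit as a random walk driven by digits is familiar from Simmons and Weiss \cite{SW}. Our observation is that this description gives an explicit filtration for which Gordin's conditions become \eqref{hyp}, and that for a counting function these conditions reduce to two elementary estimates in $\R^{2d}$.

We collect the quoted results in \textsc{Section 2} and prove the two estimates in \textsc{Section 3}. Theorem \ref{criterion} is proved in \textsc{Section 4}, and Theorem \ref{main} in \textsc{Section 5}.

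\section{Preliminaries}

Let $G=\SP(2d,\R)$ be the group preserving the form $\omega((\bx,\by),(\bx',\by'))=\bx\cdot\by'-\by\cdot\bx'$, and let $\Gamma=\SP(2d,\Z)$. We identify $g\Gamma\in\Y$ with the lattice $g\Z^{2d}$. Throughout, $d\geqslant2$, implied constants depend only on $d$, and $\mathcal N(0,0)$ is the point mass at $0$.

\subsection{The Siegel Transform and Its Variance}

For a bounded Borel function $f:\R^{2d}\to\R$ of compact support, write
\[
\widehat f(\Lambda)=\sum_{\bv\in\Lambda\setminus\{0\}}f(\bv),\qquad \Leb(f)=\int_{\R^{2d}}f(\bv)\dd\bv,
\]
and let $\widetilde f(\Lambda)$ be the corresponding sum over primitive vectors. The symplectic form of Siegel's theorem (see \cite{MS,KY}) states that
\begin{equation}\label{siegel}
\int_{\Y}\widehat f\dd\mu=\Leb(f),\qquad \int_{\Y}\widetilde f\dd\mu=\frac{\Leb(f)}{\zeta(2d)}.
\end{equation}
By \cite[Thm.~1]{KY}, there is an isometry $\iota$ of the space of even functions in $L^2(\R^{2d})$ such that, for even $f$ as above,
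\begin{equation}\label{ky}
\int_{\Y}\widetilde f^{\,2}\dd\mu=\left(\frac{\Leb(f)}{\zeta(2d)}\right)^2+\frac2{\zeta(2d)}\Leb\big(f^2+f\,\iota(f)\big).
\end{equation}
We use this formula only through the following inequality, which appears in \cite{KY} for indicator functions.

\begin{prop}\label{variance}
For every bounded Borel function $f:\R^{2d}\to\R$ of compact support,
\[
\big\|\widehat f-\Leb(f)\big\|_{L^2(\Y)}\ll\|f\|_{L^2(\R^{2d})}.
\]
\end{prop}

\begin{proof}
Passing to the even part of $f$ leaves the left-hand side unchanged and does not increase $\|f\|_2$, so assume that $f$ is even. Put $f_k(\bv)=f(k\bv)$. By \eqref{siegel}, \eqref{ky} and the Cauchy--Schwarz inequality,
\[
\big\|\widetilde{f_k}-\Leb(f_k)/\zeta(2d)\big\|_2\leqslant2\|f_k\|_2=2k^{-d}\|f\|_2.
\]
Now sum over $k\geqslant1$, using $\widehat f=\sum_k\widetilde{f_k}$, $\Leb(f_k)=k^{-2d}\Leb(f)$ and $d\geqslant2$.
\end{proof}

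A reader who prefers not to quote \eqref{ky} will find a direct proof of the proposition in Appendix \ref{app}.

\subsection{Reformulation as an Ergodic Sum}

Let $\chi_T$ be the indicator function of $\Omega_T$, and denote the discrepancy by
\[
\Delta_T(\Lambda)=\#(\Lambda\cap\Omega_T)-\vol(\Omega_T)=\widehat{\chi_T}(\Lambda)-\Leb(\chi_T).
\]
For $1\leqslant\|\by\|<T$, the slice of $\Omega_T$ above $\by$ has volume proportional to $\|\by\|^{-d}$. Hence $\vol(\Omega_T)=\kappa\log T$ for $T\geqslant1$, where $\kappa=\kappa(d)>0$. For $t>0$, the set $\Omega_{e^{Nt}}$ is the disjoint union of the sets $a_t^{-m}\Omega_{e^t}$ with $0\leqslant m<N$, and so
\begin{equation}\label{tiling}
\Delta_{e^{Nt}}=\sum_{m=0}^{N-1}\Delta_{e^t}\circ a_t^m .
\end{equation}

\subsection{The Theorems of Moore and of Billingsley and Ibragimov}

The remaining inputs are two classical results.

\begin{theorem}[\cite{Moore}]\label{moore}
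For $t\neq0$, every measurable function on $\Y$ that is $\mu$-almost everywhere invariant under $a_t$ is $\mu$-almost everywhere constant.
\end{theorem}

\begin{theorem}[\cite{Bil,Ibr}]\label{mclt}
Let $(\xi_m)_{m\geqslant0}$ be a stationary ergodic sequence of real, square integrable random variables, and let $(\mathcal F_m)_{m\geqslant0}$ be an increasing sequence of $\sigma$-algebras. Suppose that $\xi_m$ is $\mathcal F_{m+1}$-measurable and $\mathbb E(\xi_m\mid\mathcal F_m)=0$ for all $m$. Then $N^{-1/2}\sum_{m=0}^{N-1}\xi_m\Longrightarrow\mathcal N(0,\mathbb E\,\xi_0^2)$.
\end{theorem}

\section{$L^2$ Bounds Along the Unipotent Flow}

The following lemma shows that $\phi=\Delta_2$ satisfies \eqref{hyp}, the terms of both series being $O(2^{-|m|})$.

\begin{lemma}\label{bounds}
For $L\geqslant1$ and $0\leqslant s\leqslant1$,
\[
\|A_L\Delta_2\|_2\ll L^{-1/2},\qquad\quad\|\Delta_2\circ u_s-\Delta_2\|_2\ll s^{1/2}.
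\]
\end{lemma}

\begin{proof}
For the first bound, let
\[
f(\bx,\by)=\frac1L\int_0^L\chi_2(\bx+r\by,\by)\dd r .
\]
By Tonelli's theorem, $\Leb(f)=\vol(\Omega_2)$ and $A_L\Delta_2=\widehat f-\Leb(f)$. The integrand vanishes unless $\|\by\|\geqslant1$ and $\|\bx+r\by\|\leqslant2$, which confines $r$ to an interval of length at most $4$. Thus $0\leqslant f\leqslant4/L$, so $\|f\|_2^2\leqslant4\vol(\Omega_2)/L$. Now apply Proposition \ref{variance}.

For the second bound, let $f=\chi_2\circ u_s-\chi_2$, so that $\Leb(f)=0$ and $\Delta_2\circ u_s-\Delta_2=\widehat f$. If $f(\bx,\by)\neq0$, then $1\leqslant\|\by\|<2$, and $\|\bx\|$ lies within $2s$ of $1/\|\by\|$ or of $2/\|\by\|$. These conditions define a set of volume $O(s)$. Since $|f|\leqslant1$, we get $\|f\|_2^2\ll s$, and Proposition \ref{variance} applies again.
\end{proof}

\section{A Central Limit Theorem for Functions in $L^2(\Y)$}

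\subsection{Adjoining the Digits}

Let $X=\Y\times[0,1)$ carry the product $\nu$ of $\mu$ and Lebesgue measure. Define $\tau:X\to X$ and $\pi:X\to\Y$ by
\[
\tau(\Lambda,s)=\big(u_{\lfloor4s\rfloor}\,b\Lambda,\ 4s-\lfloor4s\rfloor\big),\qquad\pi(\Lambda,s)=u_s\Lambda .
\]
Since $\mu$ is $G$-invariant, $\pi$ sends $\nu$ to $\mu$. For the same reason, $\tau$ maps each of the four sets $\Y\times[j/4,(j+1)/4)$ bijectively onto $X$ while multiplying measure by $4$. Hence $\tau$ preserves $\nu$. By \eqref{commute}, we have $\pi\circ\tau=b\circ\pi$.

For $n\geqslant0$, let $\mathcal F_n$ be the $\sigma$-algebra generated by $\Lambda$ and $\lfloor4^ns\rfloor$, and let $E_n$ be conditional expectation with respect to $\mathcal F_n$. Thus $E_n$ keeps $\Lambda$ fixed and averages over the interval $[k4^{-n},(k+1)4^{-n})$ containing $s$, which we call an interval of level $n$. The $\mathcal F_n$ increase and generate the Borel $\sigma$-algebra of $X$.

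If $I$ has level $n+1$, then $\tau$ maps $\{\Lambda\}\times I$ affinely onto a set $\{\Lambda'\}\times I'$ with $I'$ of level $n$. For $F\in L^2(X)$ this gives the first of the identities
\begin{equation}\label{shift}
E_{n+1}(F\circ\tau)=(E_nF)\circ\tau,\qquad E_n(F\circ\tau^n)=(E_0F)\circ\tau^n ,
\end{equation}
and the second follows by induction.

\begin{lemma}\label{ergodic}
The map $\tau$ is ergodic.
\end{lemma}

\begin{proof}
This is an instance of Kakutani's random ergodic theorem, and it can be seen directly. Suppose that $F\in L^2(X)$ and $F\circ\tau=F$. By \eqref{shift}, $\|E_nF\|_2=\|E_0F\|_2$ for all $n$. Since $E_nF\to F$ in $L^2$, we obtain $\|F\|_2=\|E_0F\|_2$. Hence $F=E_0F$ is a function of $\Lambda$ alone. On $\Y\times[0,1/4)$ the invariance now reads $F(b\Lambda)=F(\Lambda)$, so $F$ is constant by Theorem \ref{moore}.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

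For every $m\in\Z$, including negative $m$, put $\psi_m=\phi\circ b^m\circ\pi$. Then $\psi_m\circ\tau=\psi_{m+1}$, and \eqref{commute} gives
\[
\psi_m(\Lambda,s)=\phi(u_{4^ms}\,b^m\Lambda).
\]
Integration over $s$ shows that $E_0\psi_m(\Lambda,s)=(A_{4^m}\phi)(b^m\Lambda)$. Moreover, $E_0$ is an orthogonal projection, so $E_0\psi_m$ is at least as close to $\psi_m$ in $L^2(X)$ as the $\mathcal F_0$-measurable function $\phi(b^m\Lambda)$ is. As $b$ preserves $\mu$, it follows that
\[
\|E_0\psi_m\|_2=\|A_{4^m}\phi\|_2,\qquad\|E_0\psi_m-\psi_m\|_2\leqslant\sup_{0\leqslant s\leqslant4^m}\|\phi\circ u_s-\phi\|_2 .
\]
By \eqref{hyp}, both series in
\[
R=\sum_{m\geqslant0}E_0\psi_m+\sum_{m<0}(E_0\psi_m-\psi_m)
\]
therefore converge absolutely in $L^2(X)$. By \eqref{shift},
\[
R\circ\tau=\sum_{m\geqslant1}E_1\psi_m+\sum_{m\leqslant0}(E_1\psi_m-\psi_m).
\]
Subtracting, we find that
\[
D:=\psi_0+R\circ\tau-R=\sum_{m\in\Z}(E_1\psi_m-E_0\psi_m).
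\]
The right-hand side shows that $E_1D=D$ and $E_0D=0$. By \eqref{shift}, the function $\xi_m=D\circ\tau^m$ then satisfies $E_{m+1}\xi_m=\xi_m$ and $E_m\xi_m=0$ for every $m\geqslant0$. The sequence $(\xi_m)$ is stationary, and it is ergodic by Lemma \ref{ergodic}, so Theorem \ref{mclt} applies to it. Finally, the definition of $D$ telescopes to
\[
\left(\sum_{m=0}^{N-1}\phi\circ b^m\right)\circ\pi=\sum_{m=0}^{N-1}\xi_m+R-R\circ\tau^N .
\]
Since $\|R-R\circ\tau^N\|_2\leqslant2\|R\|_2$ and $\pi$ sends $\nu$ to $\mu$, both assertions of Theorem \ref{criterion} follow with $\sigma_\phi=\|D\|_2$. \qed

\section{A Central Limit Theorem for the Counting Function}

We now deduce Theorem \ref{main}. In this section $\phi=\Delta_2$.

\subsection{Convergence in Distribution}

By Lemma \ref{bounds}, Theorem \ref{criterion} and \eqref{tiling} with $t=\log2$, we have $N^{-1/2}\Delta_{2^N}\Longrightarrow\mathcal N(0,\sigma_\phi^2)$. For arbitrary $T\geqslant1$, let $N=\lfloor\log_2T\rfloor$. The set $\Omega_T\setminus\Omega_{2^N}$ has volume at most $\kappa\log2$, so Proposition \ref{variance} yields
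\begin{equation}\label{gap}
\|\Delta_T-\Delta_{2^N}\|_2\ll1 .
\end{equation}
As $\vol(\Omega_T)/N\to\kappa\log2$, we conclude that
\[
\frac{\Delta_T}{\vol(\Omega_T)^{1/2}}\Longrightarrow\mathcal N(0,\sigma^2),\qquad\sigma^2=\frac{\sigma_\phi^2}{\kappa\log2}.
\]
This completes the proof of \cite[Thm.~1.1]{Holm}, for all $d\geqslant2$.

\subsection{Positivity of the Variance}

It remains to show that $\sigma>0$. We use the known principle that an integer-valued count with bounded fluctuations produces an eigenfunction; see Aizenman, Goldstein and Lebowitz \cite{AGL}.

Suppose that $\sigma=0$. By Theorem \ref{criterion} and \eqref{gap}, the functions $\Delta_T$ with $T\geqslant1$ are bounded in $L^2$. Take $t=1/(2\kappa)$, so that $\vol(\Omega_{e^t})=1/2$ and $\Delta_{e^t}$ takes values in $\Z+1/2$. The averages $H_n=n^{-1}\sum_{k=1}^n\Delta_{e^{kt}}$ are bounded in $L^2$, and \eqref{tiling} gives
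\[
H_n-H_n\circ a_t=\Delta_{e^t}-\frac1n\,\Delta_{e^{nt}}\circ a_t .
\]
A weak limit point $H$ of $(H_n)$ is thus a real function with $H-H\circ a_t=\Delta_{e^t}$. Consequently, $F=e^{2\pi iH}$ satisfies $F\circ a_t=-F$. Then $F$ is invariant under $a_{2t}$, hence constant by Theorem \ref{moore}, and so $F=-F$. This contradicts $|F|=1$, and Theorem \ref{main} is proved. \qed

\appendix

\section{A Direct Proof of the Variance Bound}\label{app}

This appendix is not needed above. It derives Proposition \ref{variance} from \eqref{siegel}, and so shows that the spectral theory behind \eqref{ky} can also be avoided. The computation is not new: it combines the unfolding in \cite{KY} and the averaging in \cite[Prop.~5.5]{Holm} with Poisson summation, and the resulting identity is that of \cite[Thm.~1.5]{HK}; see also \cite{CH}.

We may assume that $f\geqslant0$, by splitting $f$ into positive and negative parts. We may also assume that $f\in C_c^\infty(\R^{2d})$. Indeed, mollifications of $f$ converge to $f$ in $L^1$ and $L^2$, their Siegel transforms converge to $\widehat f$ in $L^1$ by \eqref{siegel}, and Fatou's lemma applies along a subsequence. Put
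\[
f^*(\bz)=\int_{\R^{2d}} f(\bv)\,e^{2\pi i\omega(\bz,\bv)}\dd\bv .
\]
Then $\|f^*\|_2=\|f\|_2$ by Plancherel's theorem, and $(f\circ g)^*=f^*\circ g$ for $g\in G$.

Write vectors as $(p,\bw,q)=p\be_1+\bw+q\be_{d+1}$, where $\bw$ lies in the span $\R^{2d-2}$ of the other standard basis vectors. The stabilizer $Q$ of $\be_1$ in $G$ consists of the maps
\[
h(p,\bw,q)=\big(p+\omega(\bt,\bw)+rq,\ B(\bw+q\bt),\ q\big)
\]
with $B\in\SP(2d-2,\R)$, $\bt\in\R^{2d-2}$ and $r\in\R$. The invariant probability measure on $Q/(Q\cap\Gamma)$ is obtained by taking $B$ Haar-uniform in a fundamental domain for $Y_{2d-2}$ and, independently, $(\bt,r)$ uniform in $[0,1)^{2d-1}$.

Let $I(q)=\iint f(p,\bw,q)\dd p\dd\bw$. We average $\widehat f(h\Z^{2d})$ over $h$, dividing the non-zero integer vectors $(p,\bw,q)$ into three classes.
\begin{itemize}
\item[1)] The vectors with a given $q\neq0$ contribute $I(q)$. Indeed, $rq$ and $q\bt$ are uniform modulo integers, so the sum over $p$ and then the sum over $\bw$ become integrals, and $\det B=1$.
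\item[2)] The vectors with $q=0$ and $\bw\neq0$ contribute $I(0)$. Here $\omega(\bt,\bw)$ is uniform modulo $1$, so the sum over $p$ becomes $\int f(p,B\bw,0)\dd p$. The average over $B$ of the sum over $\bw$ is then given by \eqref{siegel} in dimension $2d-2$, where it also holds.
\item[3)] The remaining vectors contribute $\sum_{k\neq0}f(k\be_1)$.
\end{itemize}
Since $q=\omega(\be_1,(p,\bw,q))$, Poisson summation gives $\sum_{q\in\Z}I(q)=\sum_{k\in\Z}f^*(k\be_1)$. Given $\bz\neq0$, choose $g_\bz\in G$ with $g_\bz\be_1=\bz$. Applying the above to $f\circ g_\bz$, we obtain
\[
\int_{Q/(Q\cap\Gamma)}\widehat f(g_\bz h\Z^{2d})\dd h=\Leb(f)+\sum_{k\neq0}(f+f^*)(k\bz).
\]

The group $\Gamma$ is transitive on primitive integer vectors \cite{MS}, and Lebesgue measure is the invariant measure on $G/Q=\R^{2d}\setminus\{0\}$. Unfolding therefore gives a constant $c$ such that, for all Borel functions $F\geqslant0$ on $\Y$,
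\[
\int_{\Y}\widehat f\,F\dd\mu=c\sum_{j\geqslant1}\int_{\R^{2d}}f(j\bz)\int_{Q/(Q\cap\Gamma)}F(g_\bz h\Z^{2d})\dd h\dd\bz .
\]
Taking $F=1$ shows that $c=1/\zeta(2d)$. Taking $F=\widehat f$ and using the Cauchy--Schwarz inequality, we arrive at
\[
\big\|\widehat f\,\big\|_2^2-\Leb(f)^2=\frac1{\zeta(2d)}\sum_{j\geqslant1}\sum_{k\neq0}\int_{\R^{2d}}f(j\bz)\,(f+f^*)(k\bz)\dd\bz\leqslant\frac{4\zeta(d)^2}{\zeta(2d)}\|f\|_2^2 .
\]
By \eqref{siegel}, this is the required bound. \qed

\begin{thebibliography}{99}

\bibitem{AGL} M.~Aizenman, S.~Goldstein and J.~L.~Lebowitz, \emph{Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems}, J. Stat. Phys. \textbf{103} (2001), 601--618.

\bibitem{AK} J.~S.~Athreya and I.~Konstantoulas, \emph{Discrepancy of general symplectic lattices}, arXiv:1611.07146.

\bibitem{Bil} P.~Billingsley, \emph{The Lindeberg--L\'evy theorem for martingales}, Proc. Amer. Math. Soc. \textbf{12} (1961), 788--792.

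\bibitem{BEG} M.~Bj\"orklund, M.~Einsiedler and A.~Gorodnik, \emph{Quantitative multiple mixing}, J. Eur. Math. Soc. \textbf{22} (2020), 1475--1529.

\bibitem{BG} M.~Bj\"orklund and A.~Gorodnik, \emph{Central limit theorems for Diophantine approximants}, Math. Ann. \textbf{374} (2019), 1371--1437.

\bibitem{CH} J.~Conrad and K.~Holm, \emph{Lattice moments and quantum designs}, arXiv:2610.40481.

\bibitem{DFV} D.~Dolgopyat, B.~Fayad and I.~Vinogradov, \emph{Central limit theorems for simultaneous Diophantine approximations}, J. \'Ec. polytech. Math. \textbf{4} (2017), 1--35.

\bibitem{Gor} M.~I.~Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR \textbf{188} (1969), 739--741.

\bibitem{Holm} K.~Holm, \emph{A central limit theorem for counting functions related to symplectic lattices and bounded sets}, arXiv:2205.12637.

\bibitem{HK} K.~Holm and S.~Kim, \emph{Explicit second moments of symplectic Siegel transforms}, arXiv:2610.03499.

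\bibitem{Ibr} I.~A.~Ibragimov, \emph{A central limit theorem for a class of dependent random variables}, Theory Probab. Appl. \textbf{8} (1963), 83--89.

\bibitem{KY} D.~Kelmer and S.~Yu, \emph{The second moment of the Siegel transform in the space of symplectic lattices}, Int. Math. Res. Not. (2021), 5825--5859; arXiv:1802.09645.

\bibitem{LB} S.~Le Borgne, \emph{Principes d'invariance pour les flots diagonaux sur $\mathrm{SL}(d,\R)/\mathrm{SL}(d,\Z)$}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{38} (2002), 581--612.

\bibitem{Moore} C.~C.~Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem{MS} M.~Moskowitz and R.~Sacksteder, \emph{An extension of the Minkowski--Hlawka theorem}, Mathematika \textbf{56} (2010), 203--216.

\bibitem{Rog} C.~A.~Rogers, \emph{Mean values over the space of lattices}, Acta Math. \textbf{94} (1955), 249--287.

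\bibitem{Sch} W.~M.~Schmidt, \emph{A metrical theorem in geometry of numbers}, Trans. Amer. Math. Soc. \textbf{95} (1960), 516--529.

\bibitem{Sie} C.~L.~Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945), 340--347.

\bibitem{SW} D.~Simmons and B.~Weiss, \emph{Random walks on homogeneous spaces and Diophantine approximation on fractals}, Invent. Math. \textbf{216} (2019), 337--394.

\end{thebibliography}

\end{document}
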